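\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\conv}{\mathrm{conv}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On the Largest Critical Threshold Value for\\ Simple Games and Complete Simple Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest critical threshold value of a simple game with $n\geq 4$ players is exactly $\lfloor n^2/4\rfloor/n$, and we describe the extremal games for odd $n$. For complete simple games we prove that the largest value is $\gamma\sqrt n+O(n^{1/4})$, where $\gamma=0.638\ldots$ is an explicit constant. This settles two conjectures of Freixas and Kurz.
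\end{abstract}

\section{Introduction}

A \emph{simple game} on a set $N$ of $n$ players splits the subsets of $N$ into a collection $\W$ of \emph{winning coalitions} and a collection $\Lo$ of \emph{losing coalitions}, so that $N$ is winning, $\varnothing$ is losing, and supersets of winning coalitions are winning; see~\cite{TZ99} for background. For $C\subseteq N$ and $p\in\R^N$ we write $p(C):=\sum_{i\in C}p_i$, and $\chi^C$ denotes the characteristic vector of $C$. Put
\[
Q(\W):=\{p\in\R^N\,:\,p\geq\0,\ p(W)\geq 1\text{ for all }W\in\W\}\,.
\]
The \emph{critical threshold value}, which goes back to~\cite{GHS13}, is
\[
\alpha:=\min_{p\in Q(\W)}\max_{L\in\Lo}p(L)\,.
\]
The games with $\alpha<1$ are the \emph{weighted voting games}, and in general $\alpha$ measures how far a game is from being weighted. Freixas and Kurz~\cite{FK14} showed that $\alpha$ can be as large as $\lfloor n^2/4\rfloor/n$. Paths have this property.

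\begin{ex}\label{example}
Let $N=\{1,\ldots,n\}$, and let a coalition win if it contains two consecutive players. The set $S$ of even players and the set $T$ of odd players are losing. Let $p\in Q(\W)$. For even $n$ we have $p(S)+p(T)\geq n/2$, so $\alpha\geq n/4$. For $n=2k+1$ we have
\[
(k+1)\,p(S)+k\,p(T)=\sum_{i=1}^k\big((k+1-i)(p_{2i-1}+p_{2i})+i(p_{2i}+p_{2i+1})\big)\geq k(k+1)\,,
\]
so $\alpha\geq k(k+1)/n$. In both cases $\alpha\geq\lfloor n^2/4\rfloor/n$.
\end{ex}

\begin{conj}[Freixas and Kurz~\cite{FK14}]\label{conj_simple}
Every simple game with $n\geq 4$ players satisfies $\alpha\leq\lfloor n^2/4\rfloor/n$.
\end{conj}

The upper bounds $n/3$ and $2n/7$ were obtained in~\cite{FK14} and~\cite{HKKP18}, respectively. Pashkovich~\cite{P18} proved that $\alpha\leq n/4$ and characterized the case of equality; see also the journal version~\cite{HKKPP20}. This gives Conjecture~\ref{conj_simple} for even $n$. In Section~\ref{sec_simple} we prove it for odd $n$ and find all games for which it is tight.

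A simple game is \emph{complete} if its players can be numbered $1,\ldots,n$ so that a winning coalition stays winning whenever one of its players is replaced by an outside player with a smaller number. Freixas and Kurz constructed complete simple games with $\alpha$ of order $\sqrt n$ and asked for a matching upper bound.

\begin{conj}[Freixas and Kurz~\cite{FK14}]\label{conj_complete}
Complete simple games with $n$ players satisfy $\alpha=O(\sqrt n)$.
\end{conj}

To our knowledge, the best earlier bound is $\alpha\leq\sqrt n\ln n$ from~\cite{HKKP18,HKKPP20}, and Conjecture~\ref{conj_complete} is listed as open in~\cite{P18,HKKPP20}. (The recent results of~\cite{EH26} concern a smaller class of games, in which all coalitions are comparable.) In Section~\ref{sec_complete} we give a short proof of $\alpha\leq\sqrt{2n}$. We then determine the best asymptotic constant: the largest critical threshold value of a complete simple game is $\gamma\sqrt n+O(n^{1/4})$, where
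\[
\gamma:=\max_{0<z<1}\frac{z}{\sqrt{-\ln(1-z)}}=0.638\ldots
\]

Our proofs build on three earlier ideas. Dual certificates for $\alpha$ were used in~\cite{FK14}. Completing the square as in~\eqref{eq_square} below is the key step of~\cite{P18}, where the inspiration is credited to Abdi, Cornu\'ejols and Lee~\cite{A18}. The numbers $s_i$ in the proof of Theorem~\ref{thm_sqrt}, and their effect on losing coalitions, come from~\cite{HKKP18}.

\section{Proof for Simple Games}\label{sec_simple}

We begin by passing to the dual problem. Let $P(\Lo):=\conv\{\chi^L\,:\,L\in\Lo\}$.

\begin{rem}\label{rem_dual}
Linear programming duality gives
\[
\alpha=\max_{\ell\in P(\Lo)}\ \min_{p\in Q(\W)}\ip{p}{\ell}
=\max\Big\{\sum_{W\in\W}y_W\,:\,y\geq\0,\ \sum_{W\in\W}y_W\chi^W\in P(\Lo)\Big\}\,.
\]
For the second equality we also use that $\0\leq\ell'\leq\ell\in P(\Lo)$ implies $\ell'\in P(\Lo)$, because subsets of losing coalitions are losing.
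\end{rem}

\begin{thm}\label{thm_simple}
The largest critical threshold value of a simple game with $n\geq 4$ players equals $\lfloor n^2/4\rfloor/n$.
\end{thm}

\begin{proof}
In view of Example~\ref{example}, only the upper bound needs a proof. Let $y$ be an optimal solution of the last program in Remark~\ref{rem_dual}, and put
\[
\ell:=\sum_{W\in\W}y_W\chi^W\,,\qquad x:=\ell-\tfrac12\1\,,\qquad \delta:=\frac n4-\alpha\,.
\]
The complement of a losing coalition meets every winning coalition. Hence
\begin{equation}\label{eq_cover}
(\1-\ell)(W)\geq 1\quad\text{for }W\in\W\,,\qquad \ell(N\setminus L)\geq\alpha\quad\text{for }L\in\Lo\,.
\end{equation}
Thus $X:=\sum_{W\in\W}y_W\big((\1-\ell)(W)-1\big)$ is nonnegative. Since $X=\ip{\ell}{\1-\ell}-\alpha$ and $\ip{\ell}{\1-\ell}=n/4-\norm{x}_2^2$, we get
\begin{equation}\label{eq_square}
\delta=\norm{x}_2^2+X\geq 0\,.
\end{equation}
This settles the case of even $n$.

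Now let $n=2k+1\geq 5$, and suppose that $\alpha\geq k(k+1)/n$, that is, $\delta\leq 1/(4n)$. We show that equality holds. By~\eqref{eq_square} we have $\norm{x}_2^2\leq 1/(4n)$, and so
\[
r:=\norm{x}_1\leq\sqrt n\,\norm{x}_2\leq\tfrac12\,.
\]
Moreover, all entries of $\1-\ell$ are less than $1$, so by~\eqref{eq_cover} every winning coalition has at least two players. Consider
\[
D:=\sum_{W\in\W}y_W(|W|-2)=\ell(N)-2\alpha=x(N)+2\delta\geq 0\,.
\]
As $\ell(N)\geq 2\alpha>k$ and $\ell\in P(\Lo)$, there is a losing coalition $L$ with $|L|\geq k+1$. By~\eqref{eq_cover},
\begin{equation}\label{eq_D}
D\geq\ell(L)-\ell(N\setminus L)\geq\tfrac12-r\,.
\end{equation}

Let $M$ be the sum of the positive entries of $x$. Then $M\leq r$ and $D\geq x(N)=2M-r$. Every winning coalition $W$ satisfies
\[
(\1-\ell)(W)-1\geq(|W|-2)\big(\tfrac12-M\big)\,.
\]
Indeed, for $|W|=2$ this is~\eqref{eq_cover}, and for $|W|\geq 3$ the left side is at least $(|W|-2)/2-M$. Therefore $X\geq(\frac12-M)D$. We claim that
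\[
X\geq\tfrac14\big(\tfrac12-r\big)\,.
\]
For $M\leq\frac14$ this follows from~\eqref{eq_D}. For $\frac14<M\leq r$ we use $X\geq(\frac12-M)(2M-r)$. The right side is concave in $M$, and its values at $M=\frac14$ and at $M=r$ are both at least $\frac14(\frac12-r)$. This proves the claim. Now~\eqref{eq_square} gives
\begin{equation}\label{eq_final}
\delta\geq\frac{r^2}{n}+\frac14\Big(\frac12-r\Big)=\frac1{4n}+\Big(\frac12-r\Big)\Big(\frac14-\frac{1/2+r}{n}\Big)\geq\frac1{4n}\,,
\end{equation}
where the last factor is positive because $n\geq5$.
\end{proof}

For even $n$ the extremal games are characterized in~\cite{P18}. For odd $n$ they have a purely combinatorial description. Call two players \emph{partners} if they form a winning coalition.

\begin{thm}\label{thm_tight}
A simple game with $n=2k+1\geq5$ players has $\alpha=k(k+1)/n$ if and only if $N$ can be partitioned into losing coalitions $S$ and $T$ such that $|S|=k$ and the players of each nonempty set $S'\subseteq S$ have altogether more than $|S'|$ partners.
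\end{thm}

\begin{proof}
Suppose that such a partition exists. All partners of players in $S$ lie in $T$. Take $k+1$ copies of each player in $S$ and $k$ copies of each player in $T$, and join the copies of partners. Since $k(|S'|+1)\geq(k+1)|S'|$ for $S'\subseteq S$, Hall's theorem yields a perfect matching. Giving weight $1/n$ to each of its $k(k+1)$ edges, we obtain $y$ with
\[
\sum_{W\in\W}y_W\chi^W=\frac{k+1}{n}\chi^S+\frac kn\chi^T\in P(\Lo)\,.
\]
So $\alpha=k(k+1)/n$ by Remark~\ref{rem_dual} and Theorem~\ref{thm_simple}.

Conversely, let $\alpha=k(k+1)/n$, and keep the notation of the previous proof. Equality in~\eqref{eq_final} forces $r=\frac12$, $X=0$ and $|x_i|=1/(2n)$ for all $i$. Thus $\ell$ equals $(k+1)/n$ on some set $S$ and $k/n$ on $T:=N\setminus S$. As $X=0$, every $W$ with $y_W>0$ has $(\1-\ell)(W)=1$, that is,
\[
k|W\cap S|+(k+1)|W\cap T|=2k+1\,.
\]
Since $k\geq 2$, these coalitions are the edges of a bipartite graph $G$ with sides $S$ and $T$. If $S'\subseteq S$ has neighbourhood $T'$ in $G$, then $\ell(S')\leq\ell(T')$, so $(k+1)|S'|\leq k|T'|$. This gives the condition on partners. The two sides of any component of $G$ have the same $\ell$-weight, so their sizes are in ratio $k:(k+1)$. Hence $G$ is connected and $|S|=k$.

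Finally, write $\ell$ as a convex combination, with positive coefficients, of vectors $\chi^L$, $L\in\Lo$. Since $(\1-\ell)(W)=1$ for each edge $W$ of $G$, each of the sets $N\setminus L$ contains exactly one end of every edge. By connectivity each such $L$ is $S$ or $T$. Both occur because $\ell$ is not integral, so $S$ and $T$ are losing.
\end{proof}

\section{Proof for Complete Simple Games}\label{sec_complete}

Write $[j]:=\{1,\ldots,j\}$ and $z^+:=\max\{z,0\}$. Throughout this section $N=[n]$ is numbered as in the definition of a complete simple game. The upper bounds use completeness only through the following standard fact.

\begin{rem}\label{rem_prefix}
For all $W\in\W$ and $L\in\Lo$ there is $j$ with $|W\cap[j]|>|L\cap[j]|$. Otherwise, for each $r\leq|W|$ the $r$-th smallest player of $L$ would be at most the $r$-th smallest player of $W$. Replacing the players of $W$ in increasing order would then produce a winning subset of $L$.
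\end{rem}

This is already enough for Conjecture~\ref{conj_complete}.

\begin{thm}\label{thm_sqrt}
Every complete simple game with $n$ players satisfies $\alpha\leq\sqrt{2n}$.
\end{thm}

\begin{proof}
Let $s_i$ be the least size of a winning coalition contained in $\{i,\ldots,n\}$, with $s_i:=\infty$ if there is none. Put $\eta:=1/\sqrt{2n}$ and $p_i:=\eta+(1-\eta s_i)^+$. If $W$ is winning and $i=\min W$, then $p(W)\geq\eta|W|+1-\eta s_i\geq1$. If $i$ is the $r$-th smallest player of a losing coalition $L$, then $s_i>r$ by Remark~\ref{rem_prefix}. Hence
\[
p(L)\leq\eta n+\sum_{r\geq1}(1-\eta r)^+\leq\eta n+\frac1{2\eta}=\sqrt{2n}\,.\qedhere
\]
\end{proof}

To reach the optimal constant, we first prove an inequality about areas of unions of rectangles and then use it to construct a vector in $Q(\W)$. Define
\[
\theta(z):=\frac1{1-z}\quad(0\leq z<1)\,,\qquad K:=\min_{0<z<1}\frac{\ln\theta(z)}{z^2}=\frac1{\gamma^2}\,,
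\]
and let $\beta$ be the point where the minimum is attained. Note that $\int_0^z\theta=\ln\theta(z)$. Differentiation shows that $\theta(\beta)$ is the unique root greater than $1$ of the equation $u-1=2\ln u$, and so $3.5<\theta(\beta)<3.52$. It follows that
\begin{equation}\label{eq_beta}
\ln\theta(\beta)=K\beta^2\,,\qquad\theta(\beta)=2K\beta\,,\qquad\beta>\tfrac12\,,\qquad 0<\theta(\beta)-4\beta<\tfrac23\,.
\end{equation}
For the last bound, $\theta(\beta)-4\beta=\theta(\beta)-4+4/\theta(\beta)<3.52-4+4/3.5<2/3$.

A \emph{rectangle sequence} is a finite list of \emph{items} $i=1,\ldots,m$, each with a \emph{mass} $\mu_i>0$, a \emph{height} $h_i>0$ and a \emph{position} $z_i\in(0,1)$, such that
\begin{equation}\label{eq_mass}
\mu(I)\leq\max_{i\in I}z_i\qquad\text{for every nonempty set $I$ of items.}
\end{equation}
The \emph{rectangle} of item $i$ is $[0,\theta(z_i)]\times[0,h_i]$, and $c_i$ denotes the area of the union of the rectangles of the items $1,\ldots,i$. For sets $A$ and $B$ of items, let
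\begin{gather*}
w_A(i):=\max\{\theta(z_j)\,:\,j\in A,\ j\leq i\}\qquad(\max\varnothing:=0)\,,\\
J(A,B):=\sum_{i\in A}\mu_i\,w_B(i)+\sum_{i\in B}\mu_i\,w_A(i)\,.
\end{gather*}

\begin{lem}\label{lem_two}
Let $\varnothing\neq A\subseteq B$ be sets of items in a rectangle sequence, with $a:=\mu(A)$ and $b:=\mu(B)$. Then $J(A,B)\geq g(a,b)$, where
\[
g(a,b):=\begin{cases}4ab+\frac23a&\text{if}\quad a\leq\frac12\\[2pt] 2\ln\theta(a)+(b-a)\theta(a)&\text{otherwise}\,.\end{cases}
\]
\end{lem}

\begin{proof}
Let $E$ consist of the items of $B$ that precede all items of $A$, let $E':=B\setminus(A\cup E)$, and put $d:=\mu(E)$. Let $A_0$ be the longest initial segment of $A$ in which no position exceeds the largest position in $E$, with $A_0:=\varnothing$ if $E=\varnothing$. Put $a_0:=\mu(A_0)$.

Partition $(0,a]$ into consecutive intervals of lengths $\mu_i$, $i\in A$, in the order of the items. Let $i(\rho)$ be the item whose interval contains $\rho$, and let $e(\rho)$ be the mass of the items of $E'$ that precede $i(\rho)$. We claim that
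\begin{align}
w_A(i(\rho))&\geq\begin{cases}\theta(\rho)&\text{if}\quad\rho\leq a_0\\ \theta(\rho+d)&\text{if}\quad\rho>a_0\,,\end{cases}\label{eq_wA}\\
w_B(i(\rho))&\geq\theta\big(\max\{\rho,a_0\}+d+e(\rho)\big)\geq\theta\big(\max\{\rho,a_0\}+d\big)+\theta'(\rho)e(\rho)\,.\label{eq_wB}
\end{align}
For~\eqref{eq_wA}, apply~\eqref{eq_mass} to the items of $A$ up to and including $i(\rho)$. If $\rho>a_0$, we may add $E$ to this set without changing its largest position. For~\eqref{eq_wB}, apply~\eqref{eq_mass} to the items of $B$ up to and including $i(\rho)$, to which we may add $A_0$ without changing the largest position. The last inequality holds because $\theta$ is convex.

Consider $i\in E'$, and let $\rho_i>0$ be the mass of the items of $A$ preceding it. Then $w_A(i)\geq\theta(\rho_i)$ by~\eqref{eq_mass}, and $i$ is counted in $e(\rho)$ exactly when $\rho>\rho_i$. Hence
\[
\sum_{i\in E'}\mu_iw_A(i)+\int_0^a\theta'(\rho)e(\rho)\,d\rho\geq\sum_{i\in E'}\mu_i\Big(\theta(\rho_i)+\int_{\rho_i}^a\theta'\Big)=(b-a-d)\theta(a)\,.
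\]
Integrating~\eqref{eq_wA} and~\eqref{eq_wB} over $(0,a]$, we obtain
\begin{equation}\label{eq_J}
J(A,B)\geq\Phi+(b-a-d)\theta(a)\,,\quad\text{where}\quad\Phi:=\int_0^{a_0}\theta+a_0\theta(a_0+d)+2\int_{a_0+d}^{a+d}\theta\,.
\end{equation}

Suppose that $a\leq\frac12$. From $\theta(z)-4z=(1-2z)^2\theta(z)$ we get $\theta(z)\geq1+4z^2\geq4z$. Using $a_0\leq a$, we find
\begin{align*}
\Phi&\geq2a+4\Big(\tfrac23\big((a+d)^3-d^3\big)+\tfrac23a_0^3-a_0d^2\Big)\\
&\geq a\Big(2+4(a+d)^2-\tfrac43a^2\Big)\geq4a(a+d)+\tfrac23a\,.
\end{align*}
Together with~\eqref{eq_J} and $\theta(a)\geq4a$, this gives the desired bound.

Suppose that $a>\frac12$. Then $d<\frac12$, so $\theta(d)\leq1+2d$. By convexity, $2\int_d^{a_0+d}\theta\leq a_0\theta(d)+a_0\theta(a_0+d)$. Since $\int_0^{a_0}\theta\geq a_0+a_0^2/2$, we have
\[
\Phi\geq2\int_d^{a+d}\theta+\frac{a_0^2}2-2a_0d\geq2\ln\theta(a)+2\int_0^d\big(\theta(a+z)-\theta(z)\big)\,dz-2d^2\,.
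\]
The last integrand is convex. At $z=0$ its value is $\theta(a)-1\geq\theta(a)/2$ and its derivative is $\theta(a)^2-1\geq3$. Thus $\Phi\geq2\ln\theta(a)+d\,\theta(a)$, and we conclude by~\eqref{eq_J}.
\end{proof}

\begin{lem}\label{lem_area}
For a rectangle sequence put $Z:=\sum_i\mu_ih_i$ and $F:=\sum_i\mu_ih_ic_i$. Then $F\geq KZ^2$. Consequently, for every $s>0$,
\begin{equation}\label{eq_area}
\sum_i\mu_ih_i\Big(1-\frac{c_i}s\Big)^+\leq\frac s{4K}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $B_u:=\{i\,:\,h_i\geq u\}$. If $H$ is the largest height, then
\[
Z=\int_0^H\mu(B_u)\,du\,,\qquad c_i=\int_0^Hw_{B_u}(i)\,du\,.
\]
Suppose that $F\geq KZ^2$ fails for some sequence, and let $m$ be the least number of items in a counterexample.

First we show that every counterexample with $m$ items has $Z/H<\beta$. Deleting the last item leaves a sequence with $F_0\geq KZ_0^2$, so
\[
(Z-Z_0)c_m=F-F_0<K(Z^2-Z_0^2)\leq2KZ(Z-Z_0)\,.
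\]
Hence $c_m<2KZ$. By~\eqref{eq_mass} and Jensen's inequality, $c_m\geq\int_0^H\theta(\mu(B_u))\,du\geq H\theta(Z/H)$. So $b:=Z/H$ satisfies $\theta(b)<2Kb$. By~\eqref{eq_beta} this means $b(1-b)>\beta(1-\beta)$, and therefore $b<\beta$.

Now fix a counterexample with $m$ items, and let $H$ vary between $0$ and $\max_ih_i$. Replacing each height $h_i$ by $\min\{h_i,H\}$ gives a sequence with
\[
Z(H)=\int_0^H\mu(B_u)\,du\,,\qquad F(H)=\int_0^H\!\!\int_0^H\sum_{i\in B_u}\mu_i\,w_{B_{u'}}(i)\,du\,du'\,.
\]
The function $f(H):=F(H)-KZ(H)^2$ is continuous and piecewise quadratic, with $f(0)=0$ and $f(\max_ih_i)<0$. So we can choose $H>0$, different from all $h_i$, with $f(H)<0$ and $f'(H)<0$. Put $A:=B_H$, $a:=\mu(A)$ and $b:=Z(H)/H$. Then $a\leq b$, and $b<\beta$ by the previous paragraph. Since $g$ is affine in its second argument, Lemma~\ref{lem_two} gives
\[
f'(H)=\int_0^HJ(A,B_u)\,du-2KaZ(H)\geq H\big(g(a,b)-2Kab\big)\,.
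\]
To get a contradiction, we show that $g(a,b)\geq2Kab$ whenever $a\leq b\leq\beta$.

If $a\leq\frac12$, this holds because $(2K-4)b\leq\theta(\beta)-4\beta<\frac23$ by~\eqref{eq_beta}. If $a>\frac12$, it is enough to check $b=a$ and $b=\beta$. The case $b=a$ is the definition of $K$. For $b=\beta$ we have
\[
g(a,\beta)-2Ka\beta=2\ln\theta(a)+(\beta-a)\theta(a)-a\theta(\beta)\,.
\]
This expression vanishes at $a=\beta$. Its derivative in $a$ is $\theta(a)+(\beta-a)\theta'(a)-\theta(\beta)$, which is at most $0$ by convexity. So the expression is nonnegative for $a\leq\beta$, and $F\geq KZ^2$ is proved.

Finally, the items with $c_i<s$ form an initial segment, which is itself a rectangle sequence. With $Z$ and $F$ taken for this segment, the left side of~\eqref{eq_area} equals $Z-F/s\leq Z-KZ^2/s\leq s/(4K)$.
\end{proof}

We can now prove the sharp form of Conjecture~\ref{conj_complete}.

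\begin{thm}\label{thm_upper}
Every complete simple game with $n$ players satisfies $\alpha\leq\gamma\sqrt n+O(n^{1/4})$, where the implied constant is absolute.
\end{thm}

\begin{proof}
Let $\ell=\sum_{L\in\Lo}\lambda_L\chi^L$ be a convex combination. By Remark~\ref{rem_dual}, it suffices to find $p\in Q(\W)$ with $\ip p\ell\leq\gamma\sqrt n+O(n^{1/4})$. Put
\[
s:=\lceil2\sqrt{Kn}\,\rceil\,,\qquad k:=\lceil n^{1/4}\rceil\,,\qquad\varepsilon:=1/k\,.
\]
Call a winning coalition \emph{small} if it has at most $s$ players. Let $t$ be the largest value of $\min W$ over all small $W$, or $0$ if there is no small coalition, and let $T:=[t]$. By Remark~\ref{rem_prefix},
\begin{equation}\label{eq_top}
|L\cap T|<s\qquad\text{for all }L\in\Lo\,.
\end{equation}

For $L\in\Lo$, let $\tau(L)$ be the largest $j\in N$ with $|L\cap[j]|\leq s$. For $j\in N$ define
\[
\sigma_j:=\sum_{L\,:\,\tau(L)\geq j}\lambda_L\,,\qquad q_j:=\theta\Big(\frac{\sigma_j}{1+\varepsilon}\Big)=\frac{1+\varepsilon}{1-\sigma_j+\varepsilon}\,.
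\]
Then $k+1\geq q_1\geq\dots\geq q_n\geq1$. Each $L$ has at most $s$ players $j\leq\tau(L)$, and the coalitions $L$ with $\tau(L)<j$ have total weight $1-\sigma_j$. Therefore
\begin{equation}\label{eq_q}
\ip q\ell\leq s(k+1)+\sum_{j\in N}q_j(1-\sigma_j)\leq s(k+1)+(1+\varepsilon)n\,.
\end{equation}

Next we build a rectangle sequence. Its items are the coalitions $L\in\Lo$ with $\lambda_L>0$ and $|L\cap T|\geq k$, and we set
\[
\mu_L:=\frac{\lambda_L}{1+\varepsilon}\,,\qquad h_L:=|L\cap T|\,,\qquad z_L:=\frac{\sigma_{\tau(L)}}{1+\varepsilon}\,.
\]
Condition~\eqref{eq_mass} holds, since $\mu(I)\leq z_L$ if $L\in I$ has the least value of $\tau$ in $I$. The rectangle of $L$ is $[0,q_{\tau(L)}]\times[0,h_L]$. Let $j_L\in T$ be the $k$-th smallest player of $L$, and list the items in nondecreasing order of $j_L$. For $j\in T$, let $c(j)$ be the area of the union of the rectangles of all items with $j_L\leq j$. Thus $c(j)\geq c_L$ whenever $j\geq j_L$. Define
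\[
p_j:=\begin{cases}q_j/s+1/k+\big(1-c(j)/s\big)^+&\text{if}\quad j\in T\\ q_j/s&\text{otherwise}\,.\end{cases}
\]

Let us check that $p(W)\geq1$ for every $W\in\W$. This is clear if $W$ is not small or if $|W\cap T|\geq k$. So let $W$ be small with $|W\cap T|<k$, and let $i_1<i_2<\cdots$ be its players. Then $i_1\in T$. Consider an item $L$ with $j_L\leq i_1$, and take $j$ as in Remark~\ref{rem_prefix}. Since $j\geq i_1\geq j_L$, we have $|W\cap[j]|>|L\cap[j]|\geq k$. This forces $j>t$, and hence $|W\cap[j]|>h_L$. Also $|L\cap[j]|<|W|\leq s$, so $j\leq\tau(L)$. It follows that $q_{i_r}\geq q_{\tau(L)}$ for $r=1,\ldots,h_L$. In other words, the rectangle of $L$ lies in the set
\[
\bigcup_{r=1}^{|W|}\ [0,q_{i_r}]\times[r-1,r]\,,
\]
whose area is $q(W)$. Consequently $q(W)\geq c(i_1)$, and $p(W)\geq q(W)/s+1-c(i_1)/s\geq1$.

It remains to bound $\ip p\ell$. Let $\lambda_L>0$. The sum $\sum_{j\in L\cap T}(1-c(j)/s)^+$ is at most $k$ if $L$ is not an item, and at most $k+h_L(1-c_L/s)^+$ if $L$ is an item. Combining this with~\eqref{eq_area}, \eqref{eq_top} and~\eqref{eq_q}, we get
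\[
\ip p\ell\leq(1+\varepsilon)\Big(\frac ns+\frac s{4K}\Big)+2k+1+\frac sk=\sqrt{\frac nK}+O(n^{1/4})\,.
\]
Since $\gamma=1/\sqrt K$, the theorem follows.
\end{proof}

Our last theorem shows that the constant $\gamma$ cannot be lowered.

\begin{thm}\label{thm_lower}
For every $n$ there is a complete simple game with $n$ players and $\alpha\geq\gamma\sqrt n-O(n^{1/4})$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. Let $s$ be a large integer and $k:=\lceil\sqrt s\,\rceil$. Arrange the players in consecutive blocks $T_1,\ldots,T_k,R_k,\ldots,R_1$, in this order, where
\[
|T_i|=s\,,\qquad|R_i|=\Big\lceil\frac{\beta s^2}k\,\theta\Big(\frac{i\beta}k\Big)\Big\rceil\geq s\,.
\]
Comparing a Riemann sum with $\int_0^\beta\theta=K\beta^2$, we see that the blocks contain at most $K\beta^2s^2+O(s^{3/2})$ players. So they contain at most $n$ players for a suitable $s$ with $\beta s=\gamma\sqrt n-O(n^{1/4})$. The remaining players are placed after $R_1$.

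A coalition wins if, for some $i\in[k]$, it meets $T_1\cup\dots\cup T_i$ and has more than $s$ players in $T_1\cup\dots\cup T_k\cup R_k\cup\dots\cup R_i$. These conditions are lower bounds on the number of players in initial segments of $N$, so the game is complete. The coalitions
\[
L_0:=R_k\cup\dots\cup R_1\,,\qquad L_i:=T_i\cup R_{i-1}\cup\dots\cup R_1\quad(i\in[k])
\]
are losing. Hence $\ell:=(1-\beta)\chi^{L_0}+\frac\beta k\sum_{i=1}^k\chi^{L_i}$ lies in $P(\Lo)$. This vector equals $\beta/k$ on $T_i$ and $1-i\beta/k$ on $R_i$.

Let $p\in Q(\W)$. Any player of $T_i$ wins together with any $s$ players of $R_i$. Averaging over these coalitions gives $p(T_i)/s+s\,p(R_i)/|R_i|\geq1$. By the choice of $|R_i|$,
\[
\ip p\ell=\sum_{i=1}^k\Big(\frac\beta k\,p(T_i)+\Big(1-\frac{i\beta}k\Big)p(R_i)\Big)\geq\frac{\beta s}k\sum_{i=1}^k\Big(\frac{p(T_i)}s+\frac{s\,p(R_i)}{|R_i|}\Big)\geq\beta s\,.
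\]
Thus $\alpha\geq\beta s$ by Remark~\ref{rem_dual}.
\end{proof}

\section{Open Questions}

Theorems~\ref{thm_upper} and~\ref{thm_lower} determine the largest critical threshold value of a complete simple game only up to an additive term $O(n^{1/4})$. We do not know the true order of this term. In particular, we do not know whether $\alpha\leq\gamma\sqrt n$ holds for all complete simple games.

\end{document}
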